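\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\gr}{\mathfrak g}
\newcommand{\Gi}{\Gamma^{\mathrm{in}}}
\newcommand{\Go}{\Gamma^{\mathrm{out}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The range of local thermal equilibrium]{The exact range of local thermal equilibrium in a stochastic model of heat transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the nonequilibrium steady state (NESS) of a model of Li, N\'andori and Young, in which random walkers exchange energy with the sites of a domain of size $L$ in $\mathbb Z^d$. Those authors proved local thermal equilibrium for finitely many sites, in the sense of weak convergence. Under the same hypotheses, we bound the total variation distance between the NESS and the local Gibbs measure on arbitrary interior sets of sites, uniformly in the number of particles. The bound has the optimal order in every dimension. When the particle density is bounded and the temperature gradient is nonzero, the distance on a cube of side $\ell$ tends to zero exactly when $\ell=o(L)$ for $d\le3$, $\ell=o(L/(\log L)^{1/4})$ for $d=4$, and $\ell=o(L^{4/d})$ for $d\ge5$. For a Gibbs measure with a single temperature the threshold is $L^{2/(d+2)}$. The proof uses duality to write the NESS as a mixture of product measures whose parameter is the limit of a martingale, and controls the quadratic variation of this martingale with at most four dual walkers.
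\end{abstract}

\section{Introduction}

A system driven by unequal boundary temperatures is expected to look like an equilibrium system when viewed through a small window. This is local thermal equilibrium (LTE). It cannot hold through arbitrarily large windows, both because the temperature varies and because nonequilibrium steady states (NESS) have long range correlations. The purpose of this paper is to find exactly how large the window can be, for one model and in all dimensions.

The model is that of Li, N\'andori and Young \cite{LNY}; Sect.~2.1 has the definition. Particles perform independent random walks on the lattice points of a dilated domain $L\mathcal D\subset\mathbb R^d$. Each shares its energy at random with the sites it passes, and receives fresh energy at the boundary, where a continuous temperature $T$ is imposed. The main theorem of \cite{LNY} says that the energies at finitely many sites near $xL$ converge weakly to independent exponential variables with mean $u(x)$, where $u$ is the harmonic extension of $T$. No rate is given there, and the number of sites is fixed. We prove the following, with no further assumption on $\mathcal D$ or $T$:

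\smallskip
(1) On any $n$ interior sites, the NESS is close in total variation to the local Gibbs measure provided $n=o(L^d)$ for $d\le3$, $n=o(L^4/\log L)$ for $d=4$, and $n=o(L^4)$ for $d\ge5$. There is an explicit rate, uniform in the number of particles.

(2) At bounded particle density this rate is attained on cubes, up to a constant factor.

(3) A single temperature describes a cube precisely when its side is $o(L^{2/(d+2)})$.
\smallskip

As in \cite{LNY}, we follow ``packets'' backwards in time. Given the randomness of the backward dynamics, the energies are independent exponentials whose means are the terminal values of a vector martingale. We show that the distance to the local Gibbs measure is controlled by the Hilbert--Schmidt norm of the quadratic variation of this martingale. The mean square of that norm involves only four packets, however large the window. The entries of the quadratic variation behave like $L^{-2}$ times the Green function, and the dimension $4$ is critical because the Green function is square summable only for $d>4$.

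\bigskip\noindent
{\bf Related works.} Proofs of LTE by duality go back to Kipnis, Marchioro and Presutti \cite{KMP}. The present model with one particle and $d=1$ was treated in \cite{RY}, and inhomogeneous versions of the KMP model in \cite{N}. The LTE theorems in these papers concern finitely many sites. De Masi, Ferrari and Gabrielli \cite{DFG} showed that the NESS of the KMP model on a finite graph is a mixture of products of exponentials, and bounded its two-point correlations for $d=1$. Proposition \ref{hidden} below adapts their ``hidden temperature'' to moving particles. Quantitative deviations from LTE for the one-dimensional harmonic process, where the mixture is explicit, are studied in \cite{RvT}.

The closest result in total variation that we know is due to Gon\c calves, Jara, Marinho and Menezes \cite{GJMM}. For a reaction-diffusion model on the torus, under a smallness condition, they prove LTE on cubes of side $o(L)$ for $d=1$, $o(L/\sqrt{\log L})$ for $d=2$, and $o(L^{2/d})$ for $d\ge3$. They use the relative entropy method of \cite{JM}; see \cite{LS} for recent entropy bounds of that kind. Their model is different from ours. The windows reached here are larger in every dimension $d\ge2$, and come with matching lower bounds. That the pair correlation should govern the deviation from local equilibrium is suggested by the formal expansion of Derrida, Lebowitz and Speer \cite{DLS} for one-dimensional exclusion.

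\section{Model and Results}

\subsection{Model description}

Let $\mathcal D\subset\mathbb R^d$ be a bounded open rectangle, or a bounded connected open set with $C^2$ boundary. Let $T$ be a positive continuous function on $\partial\mathcal D$, extended continuously to a neighborhood. The {\it sites} are the points of $\Lambda=L\mathcal D\cap\mathbb Z^d$, and the {\it bath} $\mathcal B$ consists of the lattice points outside $\Lambda$ with a neighbor in $\Lambda$. There are $M\ge1$ particles, and $\rho=M/|\Lambda|$ is their density. Site $v$ has energy $\xi_v$. Particle $k$ has energy $\eta_k$ and position $X_k\in\Lambda$.

Each particle acts at rate $1$. When particle $k$ acts at $z=X_k$, the sum $\xi_z+\eta_k$ is split uniformly at random between the site and the particle. Then one of the $2d$ unit vectors $e$ is chosen uniformly. If $z+e\in\Lambda$, the particle moves there. Otherwise it stays at $z$, and $\eta_k$ is replaced by an independent exponential variable with mean $T((z+e)/L)$.

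We always take $L$ large, so that $\Lambda$ is connected. The process then has a unique invariant probability measure $\mu$ \cite[Proposition 2]{LNY}.

\subsection{Statement of results}

For $f$ on $\mathbb Z^d$ let $\Delta f(z)=\frac1{2d}\sum_e(f(z+e)-f(z))$. Let $h$ solve $\Delta h=0$ on $\Lambda$ with $h(w)=T(w/L)$ on $\mathcal B$. Let $u$ be the harmonic function on $\mathcal D$ with boundary values $T$, and let $\langle y\rangle$ be a lattice point nearest to $y$. By \cite[Proposition 3]{LNY}, $h(\langle xL\rangle)\to u(x)$ locally uniformly in $\mathcal D$.

For $S\subset\Lambda$, let $\mu_S$ be the law of $(\xi_v)_{v\in S}$ under $\mu$. The {\it local Gibbs measure} $\nu_S$ is the product of the exponential laws with means $h(v)$, $v\in S$. To include the particles, let $\hat\mu_S$ be the joint law of the configuration $X=(X_k)_{k\le M}$ and the energies of all sites and particles located in $S$. Under $\hat\nu_S$, the configuration is uniform on $\Lambda^M$, and given $X$ these energies are independent exponentials, with mean $h(v)$ at location $v$. Put
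\[
\epsilon_d(n)=\begin{cases}
n/L,&d=1,\\
nL^{-2}\log(2+L^2/n),&d=2,\\
n^{2/3}L^{-2},&d=3,\\
(n\log(2+n))^{1/2}L^{-2},&d=4,\\
n^{1/2}L^{-2},&d\ge5.
\end{cases}
\]

\begin{theorem}[\bf LTE in total variation]\label{upper}
For every compact $K\subset\mathcal D$ there is $C$ such that for all large $L$, all $M\ge1$ and all nonempty $S\subset LK\cap\mathbb Z^d$,
\[
\TV(\mu_S,\nu_S)\le C\epsilon_d(|S|),\qquad
\TV(\hat\mu_S,\hat\nu_S)\le C(1+\rho)\epsilon_d(|S|).
\]
\end{theorem}

Taking $|S|$ fixed, and using the Poisson limit of the binomial occupation numbers, one recovers the LTE theorems of \cite{LNY} (Theorems 2--4 there). For $x\in\mathcal D$ and an integer $\ell\ge1$, let $Q_\ell=\langle xL\rangle+\mathbb Z^d\cap[-\ell/2,\ell/2)^d$. We only consider $\ell$ with $Q_\ell\subset\Lambda$.

\begin{theorem}[\bf Optimality]\label{lower}
Suppose $\nabla u(x)\ne0$, and fix $\rho_0<\infty$. There is $c>0$ such that for all large $L$, all $M\ge 1$ with $\rho\le\rho_0$, and all $\ell$,
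\[
\TV(\mu_{Q_\ell},\nu_{Q_\ell})\ge c\min\{1,\epsilon_d(\ell^d)\}.
\]
\end{theorem}

\begin{corollary}
Under the hypotheses of Theorem \ref{lower}, $\TV(\mu_{Q_\ell},\nu_{Q_\ell})\to0$ if and only if
\[
\ell=o(L)\ \ (d\le3),\qquad \ell=o\big(L/(\log L)^{1/4}\big)\ \ (d=4),\qquad \ell=o(L^{4/d})\ \ (d\ge5).
\]
The same is true of $\TV(\hat\mu_{Q_\ell},\hat\nu_{Q_\ell})$.
\end{corollary}

Finally we compare with a single temperature. Let $\nu^0_{Q_\ell}$ be the product of exponential laws which all have mean $h(\langle xL\rangle)$, and let $\mathcal N$ be the standard normal distribution function.

\begin{theorem}[\bf LTE at one temperature]\label{const}
Suppose $\nabla u(x)\neq0$ and $\ell L^{-2/(d+2)}\to\lambda\in[0,\infty]$. For any choice of $M=M(L)$,
\[
\TV(\mu_{Q_\ell},\nu^0_{Q_\ell})\to2\mathcal N(\sigma/2)-1,\qquad
\sigma^2=\frac{\lambda^{d+2}|\nabla u(x)|^2}{12\,u(x)^2}.
\]
\end{theorem}

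\noindent{\it Remark.} Theorems \ref{upper} and \ref{lower} identify the order of the distance. We do not find its asymptotic constant, nor do we show that it tends to $1$ when $\epsilon_d(\ell^d)\to\infty$.

\medskip
Below, $c,C$ are positive constants which may depend on $d,\mathcal D,T,K$, and in Section 7 on $x,\rho_0$, but never on $L$, $M$ or the window. We write $[y]=1+|y|$ and $|\nabla f(y)|=\max_e|f(y+e)-f(y)|$. For matrices, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the Hilbert--Schmidt norm and inner product.

\section{Preliminaries from probability theory}

\subsection{Random walks}

The facts in this paragraph and in (R1)--(R3) are standard; see \cite[Chapters 4 and 6]{LL}. Let $D=1+\diam\mathcal D$, and for $r\ge1$ put
\[
\gr_R(r)=R\ \ (d=1),\qquad \gr_R(r)=\log(2+R/r)\ \ (d=2),\qquad \gr_R(r)=r^{2-d}\ \ (d\ge3).
\]
For $d\ge3$ let $g$ be the Green function of simple random walk on $\mathbb Z^d$. For $d\le2$ let $g=1+\max_{|y|\le4DL}a(y)-a$, where $a$ is the potential kernel. Then $\Delta g=-1_{\{0\}}$, $g\le g(0)$, $g(0)\ge1$ and $g(e)=g(0)-1$ for unit vectors $e$. For $|y|\le3DL$,
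\[
g(y)\asymp\gr_L([y]),\qquad|\nabla g(y)|\le C[y]^{1-d}.
\]
Let $G_A$ be the Green function of the walk killed on leaving $A$, and $G=G_\Lambda$.

\smallskip\noindent
(R1) $G(y,y')\le g(y-y')$. If $A$ contains a ball of radius $R$, then $G_A(y,y')\ge c\,\gr_R([y-y'])$ for $y,y'$ in the concentric ball of radius $0.95R$.

\noindent
(R2) If $f$ is harmonic in the ball of radius $R$ about $z$, its first and second differences at $z$ are at most $CR^{-1}\max|f|$ and $CR^{-2}\max|f|$.

\noindent
(R3) If $f\ge0$ and $\Delta f\ge0$ in that ball, then $f(z)\le CR^{-d}\sum_{|y-z|\le R}f(y)$.

\smallskip
Since $\gr_L$ is nonincreasing, summation gives
\begin{equation}\label{gsum}
\sum_{a,b\in S}g(a-b)^2\le CL^4\epsilon_d(|S|)^2\qquad(S\subset\Lambda),
\end{equation}
and the two sides are comparable when $S$ is a cube. By (R2) and the convergence of $h$ to $u$,
\begin{equation}\label{grad}
L(h(z+e)-h(z))-\nabla u(z/L)\cdot e\to0
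\end{equation}
uniformly for $z/L$ in compact subsets of $\mathcal D$. The next lemma is proved in the Appendix.

\begin{lemma}\label{resist}
For $z/L$ in a fixed compact subset of $\mathcal D$ and any $f:\Lambda\to\mathbb R$,
\[
\frac1{|\Lambda|}\sum_{y\in\Lambda}f(y)^2\le2f(z)^2+Cg(0)\sum_{y,y+e\in\Lambda}(f(y+e)-f(y))^2.
\]
\end{lemma}

\subsection{Mixtures of exponential random variables}

Let $I$ be a finite set. Let $(\delta_n,\mathcal F_n)$ be a martingale with values in a compact subset of $(-1,\infty)^I$, with $\delta_0=0$ and $\delta_n-\delta_{n-1}=\zeta_nv_n$. Here the vector $v_n$ is $\mathcal F_{n-1}$-measurable, and the scalar $\zeta_n$ has conditional mean $0$, conditional variance $1$, and $|\zeta_n|\le\sqrt{2d}$. Put $\Sigma_n=\sum_{j\le n}v_jv_j^{\top}$ and $\Sigma=\Sigma_\infty$. For a stopping time $\tau\le\infty$, let $m_\tau$ be the law of $((1+\delta_\tau(i))E_i)_{i\in I}$, where the $E_i$ are standard exponentials, independent of each other and of the martingale.

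\begin{proposition}\label{mix}
There is a stopping time $\tau$ such that, with $C$ depending only on $d$,
\[
\PP(\tau<\infty)\le C\,\E\min\{1,\|\Sigma\|^2\},\qquad
\Big\|\frac{dm_\tau}{dm_0}-1\Big\|_{L^2(m_0)}\le C\,\E\|\Sigma\|.
\]
In particular $\TV(m_\infty,m_0)\le C\,\E\|\Sigma\|$.
\end{proposition}

The proof starts from the truncated second moment method with two replicas, which is familiar in hypothesis testing \cite{IS}.

\begin{proof}
Fix a small $\eta=\eta(d)>0$. Let $\tau=\tau_1\wedge\tau_2$, where
\[
\tau_1=\inf\{n:\|\Sigma_{n+1}\|>\eta\},\qquad \tau_2=\inf\Big\{n:\sum_i\delta_n(i)^4>\eta^2\Big\}.
\]
The norm $\|\cdot\|$ is monotone on positive semidefinite matrices. Hence $\PP(\tau_1<\infty)=\PP(\|\Sigma\|>\eta)$, and by the Burkholder--Davis--Gundy inequality
\[
\PP(\tau_2<\tau_1)\le\eta^{-2}\sum_i\E\sup_{n\le\tau_1}\delta_n(i)^4\le C\sum_i\E\Sigma_{\tau_1}(i,i)^2\le C\,\E\min\{1,\|\Sigma\|^2\}.
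\]
This proves the first bound. Write $\delta=\delta_\tau$ and $A=\Sigma_\tau$. Then $\|A\|\le\eta$, and $|v_n|^2=\|v_nv_n^\top\|\le\eta$ for $n\le\tau$. So $\|\delta\|_{\ell^4}\le(1+\sqrt{2d})\sqrt\eta\le1/2$.

Let $(\delta',A')$ be an independent copy of $(\delta,A)$, and put $Z=\delta\cdot\delta'$ and $R=\sum_i\delta(i)^2\delta'(i)^2\le1$. Integrating the exponential densities gives
\[
1+\chi^2:=\int\Big(\frac{dm_\tau}{dm_0}\Big)^2dm_0=\E\prod_i\frac1{1-\delta(i)\delta'(i)}\le\E e^{Z+R}.
\]
We have $\E Z=0$, $e^R\le1+2R$ and $e^Z\le3+4(e^Z-1-Z)$. Therefore $\chi^2\le C\,\E R+C(\E e^Z-1)$. Also $\E R=\sum_i(\E A(i,i))^2\le\|\E A\|^2$.

For a fixed vector $f$, Hoeffding's lemma shows that $\exp(f\cdot\delta_n-d\,f\cdot\Sigma_nf)$ is a supermartingale. Apply this to $2f$ and use the Cauchy--Schwarz inequality to get
\[
\E e^{f\cdot\delta}\le(\E e^{4d\,f\cdot Af})^{1/2}\le\E e^{4d\,f\cdot Af}.
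\]
We use this for each replica in turn. With an independent standard Gaussian vector $\gamma$ and $B=A^{1/2}A'A^{1/2}$,
\[
\E e^Z\le\E e^{4d\,\delta'\cdot A\delta'}=\E e^{\sqrt{8d}\,(A^{1/2}\gamma)\cdot\delta'}\le\E e^{32d^2\gamma\cdot B\gamma}=\E\det(1-64d^2B)^{-1/2}.
\]
Since $\tr B=\langle A,A'\rangle\le\eta^2$, for small $\eta$ the right side is at most $1+C\,\E\tr B=1+C\|\E A\|^2$. This proves the second bound. The last assertion follows from $\TV(m_\infty,m_\tau)\le\PP(\tau<\infty)$ and $\min\{1,t^2\}\le t$.
\end{proof}

\section{Duality}

\subsection{Packets and hidden temperatures}

A {\it container} is a site, a particle or a point of the bath. Its location $p(j)$ is $X_j$ if $j$ is a particle, and $j$ otherwise. The {\it environment} consists of a uniform configuration $X\in\Lambda^M$ and independent triples $(k_n,e_n,B_n)_{n\ge1}$. In each triple, $k_n$ is a uniform particle, $e_n$ a uniform unit vector and $B_n$ uniform on $[0,1]$, all independent. Let $z_n$ be the position of particle $k_n$ just before step $n$. Packets sit in containers, and step $n$ has two parts.

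\smallskip\noindent
{\it Jump.} If $z_n+e_n\in\Lambda$, particle $k_n$ moves there with its packets. Otherwise it stays, and its packets are left at $z_n+e_n\in\mathcal B$ forever.

\noindent
{\it Mixing.} Each packet in particle $k_n$, or in the site where that particle now stands, is put in the particle with probability $B_n$ and in the site otherwise, independently.

\smallskip
Averaged over the $B_n$, this is the dual process of \cite{LNY}, in discrete time. Given the environment, packets are independent. Let $P_n(i,j)$ be the conditional probability that a packet started in $i$ is in $j$ after $n$ steps, and let $p_n(j)$ be the location of $j$ at that time. Define $\theta_n(i)=\sum_jP_n(i,j)h(p_n(j))$. Mixing changes no location, so
\begin{equation}\label{incr}
\theta_n(i)-\theta_{n-1}(i)=P_{n-1}(i,k_n)\,\big(h(z_n+e_n)-h(z_n)\big).
\end{equation}
Let $\mathcal F_n$ be generated by $X$, the first $n$ triples and $k_{n+1}$. Since $h$ is harmonic, $\theta_n$ is a martingale with values between $\min h$ and $\max h$, and $\theta_0(i)=h(p(i))$. Call its limit $\theta$. Its predictable quadratic variation is the matrix
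\[
\Gamma(i,j)=\sum_{n\ge1}q(z_n)P_{n-1}(i,k_n)P_{n-1}(j,k_n),\qquad q(z)=\frac1{2d}\sum_e(h(z+e)-h(z))^2.
\]

\begin{proposition}\label{hidden}
The NESS is the joint law of $X$ and the energies $\theta(i)E_i$, where $i$ runs over sites and particles, and the $E_i$ are independent standard exponentials, independent of the environment.
\end{proposition}

\begin{proof}
We follow \cite{DFG}. The total rate is the constant $M$, so by uniqueness it suffices to check that one action preserves this law. Let particle $k$ act at $z$ with direction $e$, producing the configuration $X'$. The ratio $B=E_k/(E_k+E_z)$ is uniform and independent of $E_k+E_z$. The pooled energy is $\theta^*(E_k+E_z)$ with $\theta^*=B\theta(k)+(1-B)\theta(z)$. A uniform splitting of $E_k+E_z$ gives two independent standard exponentials. So the new energies are $\theta'(i)E_i'$, with standard exponentials $E'_i$ independent of each other and of $(X',\theta')$. Here $\theta'(z)=\theta^*$; $\theta'(k)=\theta^*$ if $z+e\in\Lambda$, and $\theta'(k)=h(z+e)$ otherwise; the other values are unchanged.

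Put $e'=-e$ if $z+e\in\Lambda$, and $e'=e$ otherwise. The map $(X,k,e)\mapsto(X',k,e')$ is an involution, so it preserves the uniform law. Start from $X'$ and insert $(k,e',B)$ in front of the sequence of triples. This gives an environment with the original law, whose first step leads from $X'$ to $X$. Conditioning on that step shows that its vector of temperatures is $\theta'$. Thus $(X',\theta')$ has the law of $(X,\theta)$.
\end{proof}

For a set $I$ of sites and particles, Proposition \ref{mix} applies to $\delta_n(i)=\theta_n(i)/\theta_0(i)-1$, by (\ref{incr}). It may also be applied conditionally on $X$. The matrix $\Sigma$ is then
\begin{equation}\label{Sig}
\Sigma(i,j)=\frac{\Gamma(i,j)}{\theta_0(i)\theta_0(j)}\asymp\Gamma(i,j),\qquad i,j\in I.
\end{equation}

Fix $K$ and let $r_0=\dist(K,\partial\mathcal D)/10$. For $d\ge2$, let $q^{\rm in}(z)=q(z)$ if $\dist(z/L,K)\le9r_0$, and $q^{\rm in}(z)=0$ otherwise. For $d=1$, where $h$ is affine, let $q^{\rm in}=q$. Put $q^{\rm out}=q-q^{\rm in}$, and split $\Gamma=\Gi+\Go$ accordingly. Both parts are positive semidefinite with nonnegative entries, and $q^{\rm in}\le CL^{-2}$ by (R2). No such bound is available for $q^{\rm out}$, since $T$ is only continuous.

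\subsection{Summation by parts}

One or two packets, together with the particle configuration, form a Markov chain. Let $\mathsf P$ be its transition operator and $\mathcal L=M(\mathsf P-1)$. We consider functions which vanish when a packet is in the bath, with the inner products
\[
(F,F')=\E\sum_j(FF')(j,X),\qquad (F,F')=\E\sum_{i,j}(1+1_{i=j})(FF')(i,j,X).
\]
The sums run over sites and particles, and $X$ is uniform. We have $\mathcal L=\sum_k(\mathsf S_k\mathsf M_k-1)$, where $\mathsf S_k$ and $\mathsf M_k$ describe the jump and the mixing of particle $k$.

Both operators are symmetric. For $\mathsf S_k$, an internal jump and its reverse are equally likely, and a jump to the bath acts as multiplication by an indicator. The operator $\mathsf M_k$ is a conditional expectation for the weights above: two packets mixed at $z$ end in $(k,k),(z,z),(k,z),(z,k)$ with probabilities $\frac13,\frac13,\frac16,\frac16$. If $\Theta$ depends only on the locations of the packets, then $\mathsf M_k\Theta=\Theta$, and hence
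\begin{equation}\label{sbp}
(\mathcal LF,\Theta)=\sum_k\big(\mathsf M_kF,(\mathsf S_k-1)\Theta\big).
\end{equation}
For a function $F$ of one packet, define its average in the presence of a particle,
\[
\overline F(z)=\frac1M\sum_k\E\Big[\frac{F(k,X)+F(z,X)}2\,\Big|\,X_k=z\Big],
\]
with $\overline F=0$ off $\Lambda$. Taking $\Theta$ in (\ref{sbp}) to be the indicator of location $z$ gives
\begin{equation}\label{flux}
\E\sum_{j:\,p(j)=z}\mathcal LF(j,X)=\rho\,\Delta\overline F(z),\qquad z\in\Lambda.
\end{equation}

We need to pass from $\overline F$ to plain averages at sites. For a one-packet state $s$, put $\mathsf DF(s)=M\sum_{s'}\mathsf P(s,s')(F(s')-F(s))^2$, and let $\mathcal E_F(z)=\rho^{-1}\E\,\mathsf DF(z,X)$.

\begin{lemma}\label{palm}
If $\dist(z/L,K)\le9r_0$, then $\E F(z,X)^2\le4\overline{F^2}(z)+Cg(0)\mathcal E_F(z)$.
\end{lemma}

\begin{proof}
Let $X^{k,e}$ be $X$ with particle $k$ moved by $e$. Apply Lemma \ref{resist} to $X_k\mapsto F(z,X)$, and average over the other particles and over $k$:
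\[
\E F(z,X)^2\le4\overline{F^2}(z)+\frac{Cg(0)}\rho\sum_k\E\sum_{e:\,X_k+e\in\Lambda}\big(F(z,X^{k,e})-F(z,X)\big)^2.
\]
Whichever particle moves, a packet in the site $z$ stays there with probability at least $1/2$. So the sum over $k$ is at most $4d\,\E\,\mathsf DF(z,X)$.
\end{proof}

\section{Packets that jump together}

In this section $X$ is arbitrary and fixed. We use the filtration that records the history of particles and packets up to time $n$, together with $k_{n+1}$. The set $A$ of packets about to jump is then known. These packets share a location, and are displaced by the same uniform unit vector. A prime denotes the value after the coming step, and $\E'$ the conditional expectation.

For packets labelled $a,b$, let $y_{ab}$ be the difference of their locations. Let $1_{ab}$ be the indicator that both are in $A$, and $J_{ab}$ the total number of steps at which this happens. We call the pair {\it split} if exactly one of them is in $A$. Absorbed packets are regarded as lying in different containers.

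\subsection{Two packets}

For $d=1$, a function of $|y_{ab}|$ is used in a similar way in \cite[Sect.~6.1]{LNY}, following \cite{RY}. Put
\[
U_{ab}=g(y_{ab})-\tfrac12\,1\{y_{ab}=0\text{ and $a,b$ are in different containers}\}\ge0.
\]

\begin{lemma}\label{two}
$\E'U'_{ab}\le U_{ab}-\frac161_{ab}$, and $U'_{ab}\le U_{ab}$ if $a,b\notin A$. Consequently the conditional expectation of the number of remaining joint jumps is at most $6g(y_{ab})$.
\end{lemma}

\begin{proof}
If neither packet jumps, mixing can separate them but cannot unite them. If the pair is split and $y_{ab}\ne0$, then $\E'U'_{ab}\le\E'g(y'_{ab})=g(y_{ab})=U_{ab}$. If it is split and $y_{ab}=0$, then $U_{ab}$ goes from $g(0)-\frac12$ to $g(0)-1$. If both jump, they end in different containers with probability at least $1/3$, and then $U_{ab}$ drops by $1/2$.
\end{proof}

\subsection{Four packets}

\begin{proposition}\label{four}
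For all sites or particles $i,j$, all $M$ and all $X$,
\[
\E[\Gi(i,j)^2\mid X]\le CL^{-4}g(p(i)-p(j))^2.
\]
\end{proposition}

\begin{proof}
Start packets $1,3$ in $i$ and packets $2,4$ in $j$, and let $y=p(i)-p(j)$. Given the environment, $J_{12}$ and $J_{34}$ are independent, and each has conditional mean at least $cL^2\Gi(i,j)$. So it suffices to show $\E J_{12}J_{34}\le Cg(y)^2$. Ordering the two joint jumps in time, and using Lemma \ref{two} and symmetry,
\[
\E J_{12}J_{34}\le12\,\mathcal T,\qquad\mathcal T:=\E\sum_{\rm steps}1_{12}\,g(y_{34}).
\]

\smallskip\noindent
{\it Case $d=1$.} Here $\mathcal T\le g(0)\E J_{12}\le6g(0)^2\le Cg(y)^2$.

\smallskip\noindent
{\it Case $d=2$.} Let $V=\min\{g(y_{34}),g(0)/2\}$. This is a supermartingale, and $V\ge g(y_{34})/2$. The inequality $g(y')<g(0)/2$ forces $|y'|\ge c\sqrt L$, so $|V'-V|\le CL^{-1/2}$. Write $U=U_{12}$, and note that $|U'-U|\le C$. If $1,2\notin A$ then $U'\le U$, and if $3,4\notin A$ then $V'=V$. In the remaining case a packet from each pair jumps. Hence in all cases
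\[
\E'[U'V']\le UV-\tfrac161_{12}V+CL^{-1/2}(1_{13}+1_{14}+1_{23}+1_{24}).
\]
Summing over steps and using Lemma \ref{two} gives $\mathcal T\le Cg(y)^2+CL^{-1/2}g(0)\le Cg(y)^2$.

\smallskip\noindent
{\it Case $d\ge3$.} Let $R\ge1$ be a large constant, to be chosen, and let $s(y)=R+|y|$. Define the convolutions $\psi=g*[\cdot]^{-5/2}$ and $H=g*s^{-d-1/2}$ on $\mathbb Z^d$. Then
\[
0\le\psi\le C,\qquad\Delta\psi(y)=-[y]^{-5/2},\qquad|\nabla\psi(y)|\le C[y]^{-3/2}.
\]
The function $s^{-d-1/2}$ has total mass of order $R^{-1/2}$, a fixed fraction of which lies in the ball of radius $R$. Splitting the sum for $H(y)$ at distance $s(y)/2$ from $y$ gives $H\asymp R^{-1/2}s^{2-d}$ and $|\nabla H|\le CR^{-1/2}s^{1-d}$. Thus, with constants independent of $R$,
\[
|\nabla H|\le CH/s,\qquad\Delta H\le-cR^{1/2}s^{-5/2}H.
\]
We claim that $\Pi\Psi$ is a supermartingale, where
\[
\Pi=H(y_{12})H(y_{34}),\qquad\Psi=1+\sum_{a<b}\big(\psi(y_{ab})+U_{ab}\big)\in[1,C].
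\]
Put
\[
\alpha=\sum_{\substack{ab\in\{12,34\}\\ \text{split}}}s(y_{ab})^{-5/2},\qquad
\beta=1\{|A|\ge2\}+\sum_{\substack{a<b\\ \text{split}}}[y_{ab}]^{-5/2}.
\]
If both $12$ and $34$ are split, then $|A|\ge2$. Therefore
\[
\E'[\Pi'-\Pi]\le\Pi\,(-cR^{1/2}\alpha+CR^{-2}\beta),\qquad|\Pi'-\Pi|\le C\Pi\alpha^{2/5}.
\]
Let $\Psi^*$ be $\Psi'$ with $U'_{ab}$ replaced by $U_{ab}$ for the pairs disjoint from $A$. By Lemma \ref{two}, $\Psi'\le\Psi^*$. A split pair has $|U'_{ab}-U_{ab}|\le C[y_{ab}]^{1-d}\le C[y_{ab}]^{-3/2}$, so
\[
\E'[\Psi^*-\Psi]\le-\beta/6,\qquad|\Psi^*-\Psi|\le C\beta^{3/5}.
\]
By Young's inequality, $C\alpha^{2/5}\beta^{3/5}\le\beta/24+C'\alpha$. Expanding the product,
\[
\E'[\Pi'\Psi']-\Pi\Psi\le\Pi\big((C'-cR^{1/2})\alpha+(CR^{-2}-\tfrac18)\beta\big)\le-\tfrac1{12}\Pi\beta
\]
once $R$ is large. For this fixed $R$ we have $H\asymp g$, and so $\Pi\beta\ge c\,1_{12}\,g(y_{34})$. Summing over steps gives $\mathcal T\le CH(y)^2\le Cg(y)^2$.
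\end{proof}

\section{LTE on large windows}

\subsection{The contribution from near the boundary}

Here $d\ge2$. We bound the trace of $\Go$, which dominates its Hilbert--Schmidt norm. Put
\[
\Phi(i,j,X)=\E[\Go(i,j)\mid X],\qquad W(j,X)=\Phi(j,j,X).
\]
Since $\E[\Gamma(j,j)\mid X]$ is the conditional variance of $\theta(j)$,
\begin{equation}\label{psd}
0\le\Phi(i,j,X)\le\tfrac12\big(W(i,X)+W(j,X)\big)\le C.
\end{equation}
The function $\Phi$ is the expected number of joint jumps of two packets, weighted by $q^{\rm out}$. Hence $-\mathcal L\Phi(i,j,X)$ equals $q^{\rm out}(X_k)$ if $i=j$ is a particle $k$, and $0$ otherwise. Fix $x_0\in K$ and write $B(r)=\{z:|z-x_0L|\le rL\}$. By (\ref{psd}),
\begin{equation}\label{sub}
\mathcal LW\ge0\quad\text{when the packet is located in }B(9r_0).
\end{equation}

\begin{lemma}\label{Wbar}
$\overline W\le CL^{-d}$ on $B(7r_0)$.
\end{lemma}

\begin{proof}
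By (\ref{flux}) and (\ref{sub}), $\overline W$ is subharmonic on $B(9r_0)$. By (R3) it suffices to show $\sum_{B(8r_0)}\overline W\le C$. We will prove that for fixed $r<r'<9r_0$,
\begin{equation}\label{iter}
\sum_{B(r)}\overline W\le C+\frac CL\sum_{B(r')}\overline W.
\end{equation}
Since $\sum_\Lambda\overline W\le CL^d$, using this $d$ times finishes the proof.

\smallskip\noindent
{\it Step 1: a test function.} Choose $r<r_1<r_2<r'$. Take smooth cutoffs $0\le\chi_0,\chi_1\le1$ varying on scale $L$. Here $\chi_0=1$ on $B(r)$ and is supported strictly inside $B(r_1)$, and $\chi_1=1$ on $B(r_1)$ and is supported strictly inside $B(r_2)$. Let $g_1(y)=\sum_{|w|\le DL}g(y-w)[w]^{1-d}$. For $|y|\le DL$,
\[
\Delta g_1(y)=-[y]^{1-d},\qquad0\le g_1(y)\le CLg(y),\qquad|\nabla g_1(y)|\le Cg(y).
\]
Define the symmetric function
\begin{align*}
\Theta(y,y')={}&\chi_0(y)\chi_0(y')g(y-y')+\frac{A_1}L\chi_1(y)\chi_1(y')g_1(y-y')\\
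&+\frac{A_2}{L^2}\sum_{w\in B(r_2)}G(y,w)G(y',w).
\end{align*}
For $y,y'\in\Lambda$, the Laplacians in $y$ of its three terms are at most, respectively,
\begin{align*}
&-1\{y=y'\in B(r)\}+CL^{-1}[y-y']^{1-d}\,1\{y,y'\in B(r_1)\},\\
&-A_1L^{-1}[y-y']^{1-d}\,1\{y,y'\in B(r_1)\}+CA_1L^{-2}g(y-y')\,1\{y,y'\in B(r_2)\},\\
&-cA_2L^{-2}g(y-y')\,1\{y,y'\in B(r_2)\}.
\end{align*}
The first two follow from the product rule, and the third from (R1). Choosing $A_1$ and then $A_2$ large, we get $\Delta_y\Theta\le-1\{y=y'\in B(r)\}$.

\smallskip\noindent
{\it Step 2: summation by parts.} Let $\vartheta(z)=\Theta(z,z)$ and apply (\ref{sbp}) with $F=\Phi$. The left side is $-2\rho\sum_zq^{\rm out}(z)\vartheta(z)$. On the right side, $(\mathsf S_k-1)\Theta$ is the Laplacian of $\Theta$ in one variable if exactly one packet is in particle $k$. It is $\Delta\vartheta(X_k)$ if both are, and zero if neither is. When $X_k=z$,
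\[
\mathsf M_k\Phi(k,z,X)=\mathsf M_k\Phi(k,k,X)=\tfrac13\big(W(k,X)+W(z,X)+\Phi(k,z,X)\big).
\]
Let $\phi(z)$ be the average of this quantity over $k$ and over $X$ given $X_k=z$. By (\ref{psd}), $\frac23\overline W\le\phi\le\overline W$. The terms with exactly one packet in $k$ are all nonpositive. Keeping among them only the state $(k,X_k)$, we obtain
\begin{equation}\label{three}
\sum_{B(r)}\phi\le2\sum_\Lambda q^{\rm out}\vartheta+2\sum_\Lambda\phi\,\Delta\vartheta.
\end{equation}

\smallskip\noindent
{\it Step 3: the right side of (\ref{three}).} Let $w\in B(r_2)$. At and next to points outside $B(r')$, we have $G(\cdot,w)\le b:=CL^{2-d}$. The sum $\sum_zG(w,z)q(z)$ is the variance of $h$ at the exit point of a walk from $w$, so it is at most $C$. Hence $\sum q^{\rm out}\vartheta\le CL^{-2}L^db\le C$.

Put $\gamma_w(z)=\frac1{2d}\sum_e(G(z+e,w)-G(z,w))^2$. Since $G(\cdot,w)$ is superharmonic on $\Lambda$, the Laplacian of its square is at most $\gamma_w$. Thus
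\[
\Delta\vartheta\le CL^{-2}g(0)1_{B(r')}+CL^{-2}\sum_{w\in B(r_2)}\gamma_w.
\]
For $z\in B(r')$, (R1) and (R2) give $\gamma_w(z)\le Cg(z-w)^2[z-w]^{-2}$. Its sum over $w$ is at most $C\log^3L$, so $\Delta\vartheta\le C/L$ on $B(r')$.

Outside $B(r')$ we may replace $G(\cdot,w)$ by $f=\min\{G(\cdot,w),b\}$. Truncation decreases increments and preserves their sign, so
\[
\sum_{z\in\Lambda\setminus B(r')}\gamma_w(z)\le2\sum_{z\in\Lambda}f(z)\,(-\Delta G(\cdot,w))(z)=2f(w)\le2b.
\]
As $\phi\le C$, these $z$ contribute at most $CL^{-2}L^db\le C$ to (\ref{three}). This proves (\ref{iter}).
\end{proof}

\begin{lemma}\label{trace}
For nonempty $S\subset LK\cap\mathbb Z^d$,
\[
\E\sum_{k:\,X_k\in S}\Go(k,k)\le C\rho|S|L^{-d},\qquad
\E\sum_{a\in S}\Go(a,a)\le C|S|L^{-d}+C\kappa(S),
\]
where $\kappa(S)=L^{-d}\log L\cdot\min\{|S|,\ g(0)/\gr_L(1+\diam S)\}$.
\end{lemma}

\begin{proof}
Covering $K$ by finitely many balls, we may assume $S\subset B(r_0)$. The first expectation is at most $2\rho\sum_S\overline W$, so Lemma \ref{Wbar} applies.

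For the second, let $b=L^{-d}$, $F=\sqrt{W+b}$ and $\varphi(t)=(t+b)\log(1+t/b)$. The function $\varphi$ is increasing. The inequality $s'\log(s'/s)-s'+s\ge(\sqrt{s'}-\sqrt s)^2$ gives
\[
\varphi(t')-\varphi(t)\ge\varphi'(t)(t'-t)+(\sqrt{t'+b}-\sqrt{t+b})^2.
\]
By (\ref{sub}), $\mathcal L\varphi(W)\ge\mathsf DF$ at locations in $B(9r_0)$. By (\ref{flux}), the function $f=\overline{\varphi(W)}$ therefore satisfies $\Delta f\ge\mathcal E_F\ge0$ there. Since $W\le C$, Lemma \ref{Wbar} gives $0\le f\le CL^{-d}\log L$ on $B(7r_0)$. Stopping a simple random walk from $a\in S$ when it leaves $B(6r_0)$, we get
\[
\sum_{z\in S}G_{B(6r_0)}(a,z)\,\mathcal E_F(z)\le CL^{-d}\log L.
\]
By (R1), this bounds both $g(0)\mathcal E_F(a)$ and $\gr_L(1+\diam S)\sum_S\mathcal E_F$ by $CL^{-d}\log L$. So $g(0)\sum_S\mathcal E_F\le C\kappa(S)$. Finally, Lemmas \ref{palm} and \ref{Wbar} give $\E W(a,X)\le CL^{-d}+Cg(0)\mathcal E_F(a)$.
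\end{proof}

Let $n=|S|\le CL^d$. From the definition, $nL^{-d}\le C\epsilon_d(n)$. For $d\ge3$, bounding the minimum in $\kappa$ by the geometric mean gives
\begin{equation}\label{k3}
\kappa(S)\le Cn^{1/2}L^{-1-d/2}\log L\le C\epsilon_d(n)L^{-1/2}\log L.
\end{equation}
For $d=2$, $\kappa(S)\le CL^{-2}\log L\cdot\min\{n,\log L\}\le C\epsilon_2(n)$, as one sees by treating $n\le L$ and $n>L$ separately. For cubes in $d=2$ we have the better bound
\begin{equation}\label{k2}
\frac{\kappa(Q_\ell)}{\epsilon_2(\ell^2)}\le\frac{C\log^2L}{\ell^2\log^2(2+L/\ell)}\le\frac C\ell.
\end{equation}

\subsection{Proofs of Theorems \ref{upper} and \ref{const}}

\begin{proof}[Proof of Theorem \ref{upper}]
Restrict all matrices to $S\times S$. By Propositions \ref{mix} and \ref{hidden} and (\ref{Sig}),
\[
\TV(\mu_S,\nu_S)\le C\,\E\|\Gamma\|\le C(\E\|\Gi\|^2)^{1/2}+C\,\E\tr\Go.
\]
The first term is at most $C\epsilon_d(|S|)$ by Proposition \ref{four} and (\ref{gsum}). The second is zero for $d=1$. For $d\ge2$ it is at most $C\epsilon_d(|S|)$ by Lemma \ref{trace} and the bounds after it.

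For $\hat\mu_S$, apply Proposition \ref{mix} conditionally on $X$, with $I$ the set of sites and particles located in $S$, and then average over $X$. The number $N_a$ of these at location $a$ has $\E N_a^2\le C(1+\rho)^2$. So Proposition \ref{four} gives
\[
\E\|\Gi\|^2\le CL^{-4}\sum_{a,b\in S}\E[N_aN_b]\,g(a-b)^2\le C(1+\rho)^2\epsilon_d(|S|)^2,
\]
and Lemma \ref{trace} gives $\E\tr\Go\le C(1+\rho)\epsilon_d(|S|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{const}]
Let $\lambda<\infty$. Then $\epsilon_d(\ell^d)\to0$, so by Theorem \ref{upper} we may replace $\mu_{Q_\ell}$ by $\nu_{Q_\ell}$. Put $t_v=h(v)/h(\langle xL\rangle)-1$. By (\ref{grad}), $\max_{Q_\ell}|t_v|\to0$ and $\sum_{Q_\ell}t_v^2\to\sigma^2$. Under $\nu^0_{Q_\ell}$, the logarithm of $d\nu_{Q_\ell}/d\nu^0_{Q_\ell}$ is
\[
Z_L=\sum_{v\in Q_\ell}\Big(\frac{t_v}{1+t_v}E_v-\log(1+t_v)\Big),
\]
with independent standard exponentials $E_v$. By Lindeberg's theorem, $Z_L$ converges in law to a normal variable with mean $-\sigma^2/2$ and variance $\sigma^2$. The distance is $\E(1-e^{Z_L})_+$, which tends to $2\mathcal N(\sigma/2)-1$. The case $\lambda=\infty$ follows because the distance increases with the window.
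\end{proof}

\section{Failure of LTE beyond the threshold}

Assume $\nabla u(x)\ne0$ and $\rho\le\rho_0$, and take $K$ to be a small closed ball about $x$. By (\ref{grad}) there is $r_1\in(0,r_0)$ such that $q^{\rm in}(z)\ge cL^{-2}$ whenever $|z-xL|\le r_1L$.

\subsection{A lower bound for the quadratic variation}

\begin{lemma}\label{box}
There is $c_1>0$ such that for $\ell\le c_1L$ and every cube $Q\subset Q_\ell$ of side $r$,
\[
\sum_{a,b\in Q}\E\Gi(a,b)\ge cL^{-2}r^{2d}\gr_L(r).
\]
\end{lemma}

\begin{proof}
Fix $a_0\in Q$. Call a power of two $s$ {\it admissible} if $8dr\le s\le r_1L/4$, and in addition $s\ge r_1L/8$ when $d=1$ and $s\ge\sqrt L$ when $d=2$. For small $c_1$,
\begin{equation}\label{adm}
\sum_{s\text{ admissible}}s^{2-d}\ge c\,\gr_L(r).
\end{equation}
For admissible $s$, let $B=\{z:|z-a_0|<2s\}$ and $A_s=\{z\in B:|z-a_0|\ge s\}$. Then $q^{\rm in}\ge cL^{-2}$ on $B$, and by (R1), $G_B(a,a)\ge cg(0)$ for $a\in Q$.

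We first show that a packet leaves $B$ quickly. Let $\tau_B$ be the first step count at which its location is outside $B$, and let $t(j,X)$ be the expectation of $\tau_B$ from the state $(j,X)$. Then $\mathcal Lt=-M$ at locations in $B$, and $t=0$ elsewhere. By (\ref{flux}), $\Delta\overline t=-|\Lambda|(1+\rho)$ on $B$, so $\overline t\le C|\Lambda|s^2$.

Let $F=t^{1/4}$. For $t>0$ and $t'\ge0$,
\[
\sqrt{t'}-\sqrt t-\frac{t'-t}{2\sqrt t}=-\frac{(\sqrt{t'}-\sqrt t)^2}{2\sqrt t}\le-\tfrac12\big(t'^{1/4}-t^{1/4}\big)^2.
\]
So $\mathcal L(F^2)\le-\frac12\mathsf DF$ at locations in $B$, and (\ref{flux}) gives $-\Delta\overline{F^2}\ge\frac12\mathcal E_F$ on $B$. As $\overline{F^2}$ vanishes off $B$, it follows that $G_B(a,a)\mathcal E_F(a)\le2\overline{F^2}(a)$. For a packet started in a site $a\in Q$ with uniform $X$, Lemma \ref{palm} and Jensen's inequality now give
\[
\E\sqrt{\tau_B}\le\E F(a,X)^2\le C\,\overline{F^2}(a)\le C(|\Lambda|s^2)^{1/2}.
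\]
Hence $\PP(\tau_B>N)\le1/4$ for $N=\lceil C_1|\Lambda|s^2\rceil$, if $C_1$ is large.

The successive locations of the packet form a simple random walk. With probability at least $1/2$, this walk makes at least $cs^2$ jumps from $A_s$ before leaving $B$. Put $f_n=\sum_{a\in Q}P_{n-1}(a,k_n)$. Since the particle configuration is uniform at all times, we conclude that
\[
\E\sum_{n\le N}f_n1\{z_n\in A_s\}\ge cr^ds^2,\qquad
\E\sum_{n\le N}1\{z_n\in A_s\}=\frac{N|A_s|}{|\Lambda|}\le Cs^{d+2}.
\]
By the Cauchy--Schwarz inequality, $\E\sum_nf_n^21\{z_n\in A_s\}\ge cr^{2d}s^{2-d}$. The sets $A_s$ are disjoint, and $\sum_{a,b\in Q}\Gi(a,b)=\sum_nq^{\rm in}(z_n)f_n^2$. Summing over $s$ and using (\ref{adm}) proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}

Write $S=Q_\ell$ and $\epsilon=\epsilon_d(\ell^d)$. The distance increases with $\ell$, while $\epsilon$ grows by a bounded factor from $\ell$ to $\ell+1$ and tends to zero for $\ell=1$. So it suffices to treat $\epsilon\le\epsilon_0$ for a small constant $\epsilon_0$. This forces $\ell/L$ to be small.

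Let $w$ be the matrix $(g(a-b))_{a,b\in S}$, normalized so that $\|w\|=1$. We claim that
\begin{equation}\label{wG}
\langle w,\E\Gi\rangle\ge c\epsilon.
\end{equation}
For $d\le2$, use $g(a-b)\ge c\,\gr_L(\ell)$ and Lemma \ref{box} with $Q=S$. For $d\ge3$ and each power of two $r\le\ell$, choose $\lfloor\ell/r\rfloor^d$ disjoint subcubes of side $r$. The sum of $r^{2-d}$ over the chosen subcubes containing both $a$ and $b$ is at most $Cg(a-b)$. So by Lemma \ref{box},
\[
\sum_{a,b\in S}g(a-b)\E\Gi(a,b)\ge cL^{-2}\ell^d\sum_rr^{4-d}.
\]
In every dimension the lower bound obtained is of order $L^2\epsilon^2$. By (\ref{gsum}) the normalizing factor of $w$ is of order $L^2\epsilon$, and (\ref{wG}) follows.

Apply Proposition \ref{mix} with $I=S$. In the variables $Y_a=\xi_a/h(a)$, the measures $\mu_S$ and $\nu_S$ become $m_\infty$ and $m_0$. Let $\phi=dm_\tau/dm_0-1$ and $\pi=\PP(\tau<\infty)$. By the estimates in the proof of Theorem \ref{upper},
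\begin{equation}\label{pi}
\|\phi\|_2\le C\epsilon,\qquad\E\|\Gi\|^2\le C\epsilon^2,\qquad\pi\le C\epsilon^2+C\,\E\tr\Go\le C\epsilon,
\end{equation}
where norms of functions are taken with respect to $m_0$. Consider the statistic
\[
V=\sum_{a\ne b}w(a,b)(Y_a-1)(Y_b-1)+\sum_aw(a,a)\big(\tfrac12Y_a^2-2Y_a+1\big).
\]
If the $Y_a$ are independent exponentials with means $1+\delta(a)$, the mean of $V$ is $\delta\cdot w\delta$. Under $m_0$ the variable $V$ is centered. Also $\|V\|_4\le C\|w\|=C$, by Burkholder's inequality applied in each index. All entries of $w$ and $\Gamma$ are nonnegative, so (\ref{Sig}), (\ref{wG}) and (\ref{pi}) give
\[
\int V\phi\,dm_0=\E\langle w,\Sigma_\tau\rangle\ge c\,\E[\langle w,\Gi\rangle;\tau=\infty]\ge c\epsilon-C\epsilon\sqrt\pi\ge c'\epsilon.
\]
By H\"older's inequality the left side is at most $\|V\|_4\|\phi\|_1^{1/2}\|\phi\|_2^{1/2}$. Hence $\|\phi\|_1\ge c\epsilon$, and
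\[
\TV(\mu_S,\nu_S)\ge\tfrac12\|\phi\|_1-\pi\ge c\epsilon-C\epsilon^2-C\,\E\tr\Go.
\]
For $d=1$ the last term is zero. For $d\ge2$ it is at most $C(\ell/L)^d+C\kappa(S)$ by Lemma \ref{trace}. The ratio $(\ell/L)^d/\epsilon$ tends to zero with $\ell/L$. By (\ref{k3}) and (\ref{k2}), $\kappa(S)/\epsilon$ is as small as we wish when $d\ge3$ and $L$ is large, or when $d=2$ and $\ell\ge\ell_0$ for a large constant $\ell_0$. This proves the theorem in these cases.

If $d=2$ and $\ell<\ell_0$, then $\epsilon\le CL^{-2}\log L$, and one site $a\in S$ is enough. With $\delta=\theta(a)/h(a)-1$, which has mean zero,
\[
\TV(\mu_S,\nu_S)\ge\int e^{-Y_a}\,d(\mu_S-\nu_S)=\E\frac1{2+\delta}-\frac12=\E\frac{\delta^2}{4(2+\delta)}\ge c\,\E\Gamma(a,a).
\]
By Lemma \ref{box} with $r=1$, this is at least $cL^{-2}\log L$. \qed

\section*{Appendix: Proof of Lemma \ref{resist}}

Let $\mathcal E$ be the sum over edges in the statement. It suffices to bound the average of $(f(y)-f(z))^2$ over $y\in\Lambda$ by $Cg(0)\mathcal E$.

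In a lattice cube of side at most $CL$, the effective resistance between any two points is at most $CL$, $C\log L$ or $C$ for $d=1$, $d=2$ or $d\ge3$ respectively \cite[Chapter 2]{LP}. Thus $(f(y)-f(y'))^2\le Cg(0)\mathcal E$ whenever $y,y'$ lie in such a cube contained in $\Lambda$. Any compact subset of $\mathcal D$ lies in a connected finite union of open cubes contained in $\mathcal D$. Chaining through these cubes gives $(f(y)-f(z))^2\le Cg(0)\mathcal E$ for all $y$ with $y/L$ in that compact set. A rectangle is itself such a union, so in that case we are done.

Suppose $\partial\mathcal D$ is $C^2$, and let $m=\lfloor c_2L\rfloor$ with $c_2$ small. For $y\in\Lambda$ within distance $c_2L$ of $L\partial\mathcal D$, choose a lattice unit vector $e$ whose inner product with the inward normal at the nearest boundary point is at least $d^{-1/2}$. The distance to the boundary increases at rate at least $\frac12d^{-1/2}$ along the segment from $y$ to $y^*=y+me$. So the segment stays in $\Lambda$, and $y^*/L$ lies in a fixed compact subset of $\mathcal D$, where the previous bound applies. Each edge belongs to at most $2m$ of these segments. By the Cauchy--Schwarz inequality,
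\[
\frac1{|\Lambda|}\sum_y(f(y)-f(y^*))^2\le\frac{2m^2}{|\Lambda|}\mathcal E\le CL^{2-d}\mathcal E\le Cg(0)\mathcal E.
\]
This completes the proof. \qed

\begin{thebibliography}{GJMM24}

\bibitem[DFG24]{DFG} A. De Masi, P. A. Ferrari, D. Gabrielli, Hidden temperature in the KMP model, {\it J. Stat. Phys.} {\bf 191} (2024); arXiv:2310.01672.

\bibitem[DLS07]{DLS} B. Derrida, J. L. Lebowitz, E. R. Speer, Entropy of open lattice systems, {\it J. Stat. Phys.} {\bf 126} (2007); arXiv:0704.3742.

\bibitem[GJMM24]{GJMM} P. Gon\c calves, M. Jara, R. Marinho, O. Menezes, CLT for NESS of a reaction-diffusion model, {\it Probab. Theory Related Fields} (2024); arXiv:2211.04835.

\bibitem[IS03]{IS} Yu. I. Ingster, I. A. Suslina, {\it Nonparametric Goodness-of-Fit Testing Under Gaussian Models}, Springer (2003).

\bibitem[JM18]{JM} M. Jara, O. Menezes, Non-equilibrium fluctuations of interacting particle systems, arXiv:1810.09526.

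\bibitem[KMP82]{KMP} C. Kipnis, C. Marchioro, E. Presutti, Heat flow in an exactly solvable model, {\it J. Stat. Phys.} {\bf 27} (1982), 65--74.

\bibitem[LL10]{LL} G. F. Lawler, V. Limic, {\it Random Walk: A Modern Introduction}, Cambridge University Press (2010).

\bibitem[LNY16]{LNY} Y. Li, P. N\'andori, L.-S. Young, Local thermal equilibrium for certain stochastic models of heat transport, {\it J. Stat. Phys.} {\bf 163} (2016); arXiv:1505.02047. Numbering follows the arXiv version.

\bibitem[LP16]{LP} R. Lyons, Y. Peres, {\it Probability on Trees and Networks}, Cambridge University Press (2016).

\bibitem[LS26]{LS} C. Landim, S. Sethuraman, Non-equilibrium fluctuations of gradient exclusion processes in dimension $d\le3$, arXiv:2609.37897.

\bibitem[N16]{N} P. N\'andori, Local equilibrium in inhomogeneous stochastic models of heat transport, {\it J. Stat. Phys.} {\bf 164} (2016); arXiv:1603.04960.

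\bibitem[RvT26]{RvT} F. Redig, B. van Tol, Ergodic properties of the harmonic process, arXiv:2604.17469.

\bibitem[RY07]{RY} K. Ravishankar, L.-S. Young, Local thermodynamic equilibrium for some stochastic models of Hamiltonian origin, {\it J. Stat. Phys.} {\bf 128} (2007).

\end{thebibliography}
\end{document}
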